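# Maximum solutions of the normalized Ricci flow with $L^2$-bounded scalar curvature

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a closed connected oriented 4-manifold, and let $g(\theta)$, $\theta\in[0,\infty)$, be a normalized Ricci flow on $M$ of volume $V$. Let $\bar\lambda(g)$ be the lowest eigenvalue of $-4\Delta+R$, multiplied by $\operatorname{Vol}(g)^{1/2}$.

### Previous results

Fang, Zhang and Zhang [FZZ] consider symplectic $M$ with $b_2^+>1$ and $2\chi+3\tau>0$. They assume $|\mathrm{Ric}|\le3$ and $\bar\lambda(g(\theta))\to-\sqrt{32\pi^2(2\chi+3\tau)}$. They prove that the flow subconverges, without loss of volume, to finitely many Kähler–Einstein orbifolds. If $\chi=3\tau$, the condition on $\bar\lambda$ is automatic and the limits are complex hyperbolic orbifolds. The volume statement rests on the collapsing theory of Cheeger–Tian [CT], which needs a Ricci bound.

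Later work under a pointwise scalar curvature bound gave topological obstructions [I, ZZ]. Bamler [B2, Corollary 2.42] proved, with no curvature hypothesis, that the thick part of an immortal flow is asymptotically Einstein. His theorem allows the thick part to be empty and does not estimate the volume of the thin part. Ge–Jiang [GJ] obtained a global version of Cheeger–Tian's $\varepsilon$-regularity for flows with bounded scalar curvature. Ozuch [O] bounds the energy of Ricci-flat blow-ups in the thin part. To my knowledge, the convergence theorem of [FZZ] was not known even under $|R|\le C$.

### New results

We replace the pointwise Ricci bound by the scale-invariant condition
$$\sup_\theta\int_M R_{g(\theta)}^2\,dV<\infty.\tag{$*$}$$

Let $N=N_1\sqcup\dots\sqcup N_m$ be a finite union of complete connected Riemannian orbifolds, with finitely many singular points. We say that $g(\theta_k+\cdot)$ *converges with full volume* to $(N,g_\infty)$ if:

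1. There are embeddings $\phi_k$ of an exhaustion of $N_{\rm reg}$ into $M$ with $\phi_k^*g(\theta_k+\theta)\to g_\infty$ in $C^\infty_{\rm loc}(N_{\rm reg})$, locally uniformly in $\theta\in\mathbb R$.
2. For regular points $x_j\in N_j$ and every $\theta$, the spaces $(M,g(\theta_k+\theta),\phi_k(x_j))$ converge to $(N_j,x_j)$ in the pointed Gromov–Hausdorff sense, and the base points diverge from one another.
3. $\operatorname{Vol}(N)=V$.

**Theorem A.** *Assume $(*)$ and $\sup_\theta\bar\lambda(g(\theta))<0$. Every sequence $\theta_k\to\infty$ has a subsequence along which the flow converges with full volume to such an $N$. The limit is Einstein, with scalar curvature $V^{-1/2}\lim\bar\lambda(g(\theta))$.*

**Theorem B.** *Let $M$ have a monopole class $\mathfrak c$ with $\mathfrak c^2>0$. If $(*)$ holds and $\bar\lambda(g(\theta))\to-\sqrt{32\pi^2\mathfrak c^2}$, then Theorem A applies and every $N_j$ is Kähler–Einstein.*

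**Theorem C.** *Let $M$ have a monopole class with $\mathfrak c^2=2\chi+3\tau$, and let $\chi=3\tau>0$. Assume $\sup_\theta\int|R|^p<\infty$ for some $p>2$. Then the hypotheses of Theorem B hold. The limit $N$ is complex hyperbolic, has no orbifold points, and is independent of the sequence $\theta_k$ up to isometry.*

By Taubes [T], the canonical class of a symplectic 4-manifold with $b_2^+>1$ is a monopole class, and its square is $2\chi+3\tau$. So Theorems B and C contain Theorems 1.1 and 1.2 of [FZZ]. The last two conclusions of Theorem C go beyond [FZZ] even when $|\mathrm{Ric}|\le3$. I do not know whether $(*)$ can be dropped.

The main step is Proposition 5.1: the thin part carries no volume. Under $(*)$, the negative term in the Gauss–Bonnet integrand is not known to tend to zero, so the argument of [CT] is unavailable. We use a Bochner formula for local Killing fields instead. At scale $\sigma$, lost volume contributes a term of order $\sigma^{-2}$, while all errors stay bounded.

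The use of this formula in collapse goes back to Rong [R]; see also Huang [H], who uses the centre of the Killing algebra. We integrate it against a Benjamini–Schramm type limit measure. The smoothing in §4 adapts the method of Chan–Chen–Lee [CCL] to collapsed metrics. The Kähler form is obtained from the Seiberg–Witten equations, as in [FZZ].

## 2. Preliminaries

Norms are chosen so that $|\mathrm{Rm}|^2=|W|^2+R^2/24+\frac12|\mathring{\mathrm{Ric}}|^2$ and
$$\int|\mathrm{Rm}|^2=8\pi^2\chi+\int|\mathring{\mathrm{Ric}}|^2,\qquad 4\pi^2(2\chi-3\tau)=\int\Big(2|W^-|^2+\frac{R^2}{24}-\frac12|\mathring{\mathrm{Ric}}|^2\Big).\tag{2.1}$$
Write $\Box=\partial_t-\Delta$. Through §6 we assume the hypotheses of Theorem A.

### Rescaling

Let $G(t)$ be the corresponding unnormalized flow. Choose the time origin so that it starts at $t_0>0$ with $R\ge-2/t_0$. Then $R\ge-2/t$, so $\operatorname{Vol}(G)/t^2$ is nonincreasing. Since $\bar\lambda\ge-2(\operatorname{Vol}(G)/t^2)^{1/2}$, this ratio has a positive limit $v$.

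It follows that $t\,d\theta/dt=t\,(V/\operatorname{Vol}G)^{1/2}$ tends to $(V/v)^{1/2}$. In particular, $G$ exists for all $t\ge t_0$.

Let $t_k$ correspond to $\theta_k$, and put $G_k(t)=t_k^{-1}G(t_kt)$. For these flows set
$$S=R+\frac2t\ge0,\qquad E=\mathrm{Ric}+\frac{G_k}{2t}.$$
By $(*)$, $\int S^2\le C$. The letter $I$ denotes a compact interval in $(0,\infty)$.

**Lemma 2.1.** *We have $\sup_I\int S\to0$ and $\int_I\int|E|\to0$. Every sequence of times in $I$ can be changed by $o(1)$ so that, at the new times,*
$$\int|\mathrm{Rm}|^2\le\Lambda,\qquad\int|E|\to0,$$
*where $\Lambda$ depends only on the flow. If $R$ is bounded in $L^p$ for some $p>2$, we can also arrange $\int|E|^2\to0$.*

We call such times *good*.

*Proof.* One computes $\Box S=2|E|^2-2S/t$, so
$$\frac d{dt}\int S=\int(2|E|^2-S^2).\tag{2.2}$$
Since $\frac d{dt}(\operatorname{Vol}/t^2)=-t^{-2}\int S$, we have $\int_I\int S\to0$ for every $I$. The derivative in (2.2) is bounded below, so $\sup_I\int S\to0$. By interpolation, $\sup_I\int S^{3/2}\to0$. Next,
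$$\frac d{dt}\int\log(1+S)\ge\int\Big(\frac{2|E|^2}{1+S}-\frac{2S}t-S^{3/2}\Big).$$
Thus $\int_I\int|E|^2/(1+S)\to0$, and Cauchy–Schwarz gives $\int_I\int|E|\to0$.

Take intervals starting at the given times, with lengths tending to zero sufficiently slowly. On them the average of $\int|E|$ tends to zero, and by (2.2) the average of $\int|E|^2$ is bounded. Chebyshev's inequality and (2.1) give good times. Under the $L^p$ bound, interpolation gives $\sup_I\int S^2\to0$, so the second average also tends to zero. ∎

The lowest eigenvalue lies between the minimum and the mean of $R$. Hence $\bar\lambda\to-2\sqrt v$.

The conclusions we prove are locally uniform in time. We may therefore multiply $t_k$ by $1+o(1)$ and **assume that $t=1$ is good**.

### Quoted estimates

Let $K$ be the heat kernel. For $s\le\sqrt t/2$, the pointed Nash entropy is
$$\mathcal N(x,t,s)=-\int K\log K\,dV_{t-s^2}-2\log(4\pi s^2)-2,\qquad K=K(x,t;\cdot,t-s^2).$$
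When the scale is omitted it is $\sqrt t/2$. Let $\varrho(x,t)$ be the supremum of all $s\le\sqrt t/2$ such that $|\mathrm{Rm}|\le s^{-2}$ and $\operatorname{inj}\ge s$ on $B_t(x,s)$. It is 1-Lipschitz in $x$.

The following facts hold with universal constants.

**(F1)** [B1, §5] $\mathcal N\to0$ as $s\to0$, $\ -C/s\le\partial_s\mathcal N\le0$, and $|\nabla\mathcal N|\le2/s$.

**(F2)** [B1, Theorems 7.1, 8.1] $K\le Cs^{-4}e^{-\mathcal N(x,t,s)}$ and $\operatorname{Vol}B_t(x,s)\le Cs^4e^{\mathcal N(x,t,s)}$.

**(F3)** [B1, §§6, 10] If $\mathcal N(x,t,s)\ge-\varepsilon_*$, then $\varrho(x,t)\ge cs$.

**(F4)** [CMZ, Corollary 1.2] For $f$ supported in $B_t(x,s)$,
$$\|f\|_4^2\le Ce^{-\mathcal N(x,t,s)/2}\int\big(|\nabla f|^2+(R_++s^{-2})f^2\big).$$

**(F5)** [B1, §§2–4] On any closed Ricci flow, solutions of $\Box u=0$ preserve Lipschitz bounds and satisfy $|\nabla u|(t)\le C(t-t')^{-1/2}\sup|u(t')|$. Each $(y,t)$ has a *centre* $z$ at time $t'<t$, such that all solutions satisfy
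$$|u(y,t)-u(z,t')|\le C\sqrt{t-t'}\operatorname{Lip}u(t').$$

**(F6)** (Forward and backward pseudolocality: [P, §10], [Lu], [B2, Theorem 2.47].) If $\varrho(x,t)\ge s$, then $|\mathrm{Rm}|\le Cs^{-2}$ on $B_t(x,cs)\times[t-cs^2,t+cs^2]$. After decreasing $c$, Shi's derivative estimates hold there, and $\varrho\ge cs$ there.

We also use two standard properties of Sobolev inequalities. First, suppose $\|f\|_4^2\le Ae^{-w/2}\int(|\nabla f|^2+s^{-2}f^2)$ on a ball of radius $s$, with $w$ constant. Testing with distance functions and iterating shows that sub-balls of radius $q\le s$ have volume at least $c(A)e^wq^4$.

Second, for $\int f^2=1$ put
$$\mathcal W(f,\ell)=\int\big(\ell(4|\nabla f|^2+Rf^2)-f^2\log f^2\big)-2\log\ell.$$
If $\mathcal W(f,\ell)\ge w$ for all $\ell\le1$ and all $f$ supported in an open set, then on that set
$$\|f\|_4^2\le Ce^{-w/2}\int\big(|\nabla f|^2+(R_++1)f^2\big);\tag{2.3}$$
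see [D, Chapter 2] and [CMZ].

**Lemma 2.2.** *Let $B=B_t(x,s)$ and $\mathcal N=\mathcal N(x,t,s)$.*

*(a) If $\int_BR^2\le\varepsilon_0e^{\mathcal N}$, with $\varepsilon_0$ universal, then (F4) holds without $R_+$, and sub-balls of radius $q\le s$ have volume at least $ce^{\mathcal N}q^4$.*

*(b) If $\mathcal N\ge-Y$, then $\operatorname{Vol}B\ge cs^4$, where $c$ depends on $Y$ and the flow.*

*(c) If $\mathcal N\ge-Y$ and $\int_B|\mathrm{Rm}|^2\le\varepsilon(Y)$, then $\varrho(x,t)\ge c(Y)s$.*

*Proof.* (a) Absorb the term $R_+$ by Hölder's inequality.

(b) If $B=M$, use $\operatorname{Vol}M\ge vt^2$. Otherwise place $n$ disjoint balls of radius $s/4n$ along a minimizing segment of length $s/2$ from $x$. By $(*)$ and (F1), part (a) applies to one of them when $n=n(Y)$ is large.

(c) Let $y$ maximize $(s-d(x,y))^2|\mathrm{Rm}|(y)$ on $B$, and suppose the maximum exceeds 4. With $q=|\mathrm{Rm}|(y)^{-1/2}$ we have $|\mathrm{Rm}|\le4q^{-2}$ on $B(y,q)\subset B$. Part (a) and the Cheeger–Gromov–Taylor injectivity estimate give $\varrho(y,t)\ge c(Y)q$. The derivative bound in (F6) then gives $\int_B|\mathrm{Rm}|^2\ge c(Y)$, a contradiction for small $\varepsilon(Y)$. So $|\mathrm{Rm}|\le16s^{-2}$ on $B(x,s/2)$, and the same injectivity estimate finishes the proof. ∎

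At good times, part (c) shows that $\{\varrho\le\delta,\ \mathcal N\ge-Y\}$ is covered by $C(Y)$ balls of radius $C(Y)\delta$, for small $\delta$. Hence
$$\operatorname{Vol}\{\varrho\le\delta,\ \mathcal N\ge-Y\}\le C(Y)\delta^4.\tag{2.4}$$

## 3. An integral Bochner inequality for collapsed metrics

**Lemma 3.1.** *Let $h_k$ be metrics on $M$, and let $\eta_k:M\to[0,1]$ satisfy $|\nabla^j\mathrm{Rm}|+|\nabla^j\eta_k|\le A_j$ for all $j\ge0$. Suppose the unit neighbourhoods of $\operatorname{supp}\eta_k$ have bounded volume, and*
$$\sup_{x\in\operatorname{supp}\eta_k}\operatorname{Vol}B(x,1)\to0.$$
*Let $U_k$ be the unit neighbourhood of $\operatorname{supp}\nabla\eta_k$. Then for every $a>0$,*
$$\limsup_k\int\eta_k\big(a-2|\mathrm{Ric}+ah_k|\big)\le C\limsup_k\operatorname{Vol}U_k,$$
*where $C$ depends only on the $A_j$.*

*Proof.* Pass to a subsequence realizing the upper limit on the left.

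**Local data.** Fix $\rho$ small in terms of $A_0$, and write $B_s$ for the ball of radius $s$ in $\mathbb R^4$. An orthonormal frame $e$ gives a local diffeomorphism $\exp_e:B_{10\rho}\to M$. Let $\Gamma_e$ be the set of continuous maps $\gamma:B_{4\rho}\to B_{10\rho}$ with $\exp_e\circ\gamma=\exp_e$ and $|\gamma(0)|\le4\rho$. These maps preserve $\exp_e^*h_k$.

The triples $(\exp_e^*h_k,\ \eta_k\circ\exp_e,\ \Gamma_e)$ lie in a compact metrizable space. Here we use $C^\infty_{\rm loc}$ convergence in the first two entries and Hausdorff convergence in the third. Take Liouville measure on the frames over the unit neighbourhood of $\operatorname{supp}\eta_k$, normalized to project to volume, and push it forward to this space. A subsequence converges to a finite measure $\mu$.

Every $\omega=(h,\eta,\Gamma)\in\operatorname{supp}\mu$ is a collapsed limit. By Fukaya [F, §§3–4], $\Gamma$ is near the identity a local Lie group, and its Lie algebra $\mathfrak g$ is a nonzero nilpotent algebra of Killing fields. A small Killing field $X$ belongs to $\mathfrak g$ exactly when $\exp(tX)\in\Gamma$ for all $|t|\le1$. This is a closed condition, so $\mathfrak g$ is a Borel function of $\omega$.

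Let $\Psi$ be a Borel function of the germ of $(h,\eta,\mathfrak g)$ at a frame, invariant under isometries and vanishing where $\eta=0$. Write $\Psi(\omega,y)$ for its value at the radially parallel frame at $y\in B_\rho$. If $\Psi$ is nonnegative or integrable, then
$$\int\Psi(\omega,y)\,d\mu=\int\Psi(\omega,0)\,d\mu.\tag{3.1}$$

To see this, let $e_y$ be the parallel transport of $e$ along $t\mapsto\exp_e(ty)$, $0\le t\le1$. The map $e\mapsto e_y$ preserves Liouville measure. Take a limit of the joint distributions of the data at $e$ and $e_y$. Its first marginal is $\mu$, and its second agrees with $\mu$ on $\{\eta(0)>0\}$. The transition between the two exponential charts conjugates deck transformations near the identity. So, on the support of the limit, the second germ at $0$ is isomorphic to the first germ at $y$. This proves (3.1).

**The Bochner formula.** Let $X_1,\dots,X_l$, $l\ge1$, be a basis of the centre of $\mathfrak g$. These fields are pointwise independent on a dense open set. Indeed, otherwise on some open set one of them equals $\sum f_\alpha X_\alpha$, with the $X_\alpha$ in the sum pointwise independent. Commutativity gives $X_\beta f_\alpha=0$, and the Killing equation gives $\sum df_\alpha\odot X_\alpha^\flat=0$. Thus the $f_\alpha$ are constant, a contradiction.

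Set
$$u=\tfrac12\log\det\langle X_\alpha,X_\beta\rangle,\qquad Z=\nabla u,$$
with $Z=0$ where $u=-\infty$. The field $Z$ does not depend on the basis.

Work at a point where the $X_\alpha$ are orthonormal, and let $e_i$ be an orthonormal basis of their orthogonal complement. Commutativity implies that $\langle\nabla_{X_\gamma}X_\alpha,X_\beta\rangle=0$, and that $\langle\nabla_iX_\alpha,X_\beta\rangle$ is symmetric in $\alpha,\beta$. Therefore
$$\begin{aligned}\Delta u&=\sum_\alpha\big(|\nabla X_\alpha|^2-\mathrm{Ric}(X_\alpha,X_\alpha)\big)-2\sum_{i,\alpha,\beta}\langle\nabla_iX_\alpha,X_\beta\rangle^2\\&\ge-\sum_\alpha\mathrm{Ric}(X_\alpha,X_\alpha)\ \ge\ q:=a-2|\mathrm{Ric}+ah|.\end{aligned}$$
After subtracting a local solution of $\Delta u_0=q$, we have an upper semicontinuous function that is subharmonic wherever it is finite. It is therefore subharmonic, so $\Delta u\ge q$ holds as distributions. Likewise $\Delta u\ge-C(A_0)$.

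Now normalize the 1-jets of the $X_\alpha$ at $0$ to be orthonormal. The metrics under consideration, together with such commuting Killing fields, form a compact set. By the independence just proved, $u\le C$ on $B_{3\rho}$ and $\sup_{B_\rho}u\ge-C$. The standard estimates for subharmonic functions give $\int_{B_\rho}|Z|\le C$. Averaging (3.1) over $y\in B_\rho$, we find that $\eta|Z|$ is $\mu$-integrable, and that
$$\int|Z||\nabla\eta|\,d\mu\le C\mu\{\nabla\eta\not\equiv0\text{ on }B_\rho\}\le C\limsup_k\operatorname{Vol}U_k.\tag{3.2}$$
Here integrands against $\mu$ are evaluated at $0$.

**Averaging.** Let $\zeta_s\ge0$ be a radial mollifier supported in $B_s$. Testing $\Delta u\ge q$ with $\eta\zeta_s$ gives
$$\int\eta q\,\zeta_s\,dV_h\le\int|Z||\nabla\eta|\,\zeta_s\,dV_h-\int\langle\eta Z,\nabla\zeta_s\rangle\,dV_h.$$
Integrate with respect to $\mu$. Since $dV_h=(1+O(s^2))\,dy$ on $B_s$, replacing $dV_h$ by $dy$ causes an error $O(s)$.

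By (3.1), the components of $\eta Z$ in the radially parallel frame have $\mu$-integrals $m_i$ independent of $y$. By the Gauss lemma, the last term becomes $\sum m_i\int\partial_i\zeta_s\,dy=0$. Letting $s\to0$ gives $\int\eta q\,d\mu\le\int|Z||\nabla\eta|\,d\mu$. Now apply (3.2). ∎

## 4. Smoothing without a noncollapsing assumption

Call a metric $h$ and a function $w$ on $M$ *$(A,\varepsilon)$-tame* if $w$ is $A$-Lipschitz and every unit ball $B=B(x,1)$ satisfies
$$\operatorname{Vol}B\le Ae^{w(x)},\qquad\int_B|\mathrm{Rm}|^2\le\varepsilon e^{w(x)},$$
$$\|f\|_4^2\le Ae^{-w(x)/2}\int(|\nabla f|^2+f^2)\quad\text{for }f\in C_c^\infty(B).$$

Then $\operatorname{Vol}B(x,q)\ge ce^{w(x)}q^4$ for $q\le1$. Consequently a maximal $\frac1{10}$-separated set has boundedly many points in each unit ball, and it grows at most exponentially. For suitable $D=D(A)\ge1$ and $C=C(A)$, this gives
$$\int e^{-Dd(z,\cdot)}\big(1+\varepsilon^{-1}|\mathrm{Rm}|^2\big)\le Ce^{w(z)}.\tag{4.1}$$
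There is also a partition of unity $\sum\chi_j^2=1$ subordinate to unit balls, with $\sum|\nabla\chi_j|^2\le C$. Applying the Sobolev inequality to each $\chi_jf$ and summing gives, for all $f$,
$$\Big(\int f^4e^w\Big)^{1/2}+\varepsilon^{-1/2}\int|\mathrm{Rm}|f^2\le C\int(|\nabla f|^2+f^2).\tag{4.2}$$

Call $f\ge0$ a *subsolution* if $\Box f\le c_0|\mathrm{Rm}|f$ weakly. Here $c_0$ is a fixed universal constant, large enough that $|\mathrm{Rm}|$ and the norms of solutions of the Lichnerowicz heat equation are subsolutions.

**Lemma 4.1.** *Let $(h,w)$ be $(A,\varepsilon)$-tame with $\varepsilon\le\varepsilon(A)$. Then the Ricci flow $h(t)$ starting at $h$ exists on $[0,1]$, and the following hold with $C=C(A)$.*

*(a) $|\mathrm{Rm}|\le1/t$.*

*(b) If $f$ is a subsolution, $\Box\psi=0$, and $\psi(0)$ is $2D$-Lipschitz, then*
$$\sup_t\int f^2e^{-\psi}+\int_0^1\!\!\int|\nabla f|^2e^{-\psi}\le C\int f^2e^{-\psi}\Big|_{t=0}.$$

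*(c) If $z$ is a centre at time $0$ of $(y,1)$, then $\operatorname{Vol}_{h(1)}B_{h(1)}(y,1)\le Ce^{w(z)}$.*

*Proof.* Extend $w$ by the heat equation; it stays $A$-Lipschitz. At time $0$, let $\int f^2=1$ and $Q=\int(|\nabla f|^2+f^2)$. Jensen's inequality and (4.2) give
$$\int f^2\log(f^2e^w)\le2\log(CQ)\le\ell Q-2\log\ell+C.$$
For small $\varepsilon$, (4.2) also gives $Q\le\int(4|\nabla f|^2+Rf^2)+2$. Hence $\mathcal W(f,\ell)\ge\int wf^2-C$ at time $0$, for $\ell\le2$.

When $f^2$ solves the conjugate heat equation, $\int wf^2$ is constant. So Perelman's monotonicity formula [P, §3] gives the same inequality at each time $t\le1$, for $\ell\le1$. By (2.3),
$$\|f\|_4^2\le C(A)e^{-w(y,t)/2}\int\big(|\nabla f|^2+(R_++1)f^2\big)\tag{4.3}$$
for $f$ supported in $B_t(y,1)$.

Suppose that, up to some time, all $y$ satisfy
$$\int_{B_t(y,1)}\big(1+\varepsilon^{-1}|\mathrm{Rm}|^2\big)\le2A_1e^{w(y,t)},\tag{4.4}$$
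where $A_1\ge A+1$ is to be chosen. If $\varepsilon$ is small in terms of $A$ and $A_1$, the term $R_+$ in (4.3) can be absorbed. Then (4.2) holds at these times with a constant $C(A,A_1)$.

Integration by parts gives
$$\frac d{dt}\int f^2e^{-\psi}\le\int\big(-2|\nabla f|^2+4|\nabla\psi|f|\nabla f|+C|\mathrm{Rm}|f^2\big)e^{-\psi}.$$
Apply (4.2) to $fe^{-\psi/2}$. For small $\varepsilon$, the right side is at most $\int(-|\nabla f|^2+C(D)f^2)e^{-\psi}$. This proves (b) as long as (4.4) holds, with a constant independent of $A_1$.

Given $(y,t)$, choose a centre $z$ at time $0$ and take $\psi(0)=Dd(z,\cdot)$. By (F5), $\psi\le C$ on $B_t(y,1)$ and $|w(y,t)-w(z,0)|\le C$. Apply (b) to $f=1$ and $f=|\mathrm{Rm}|$, and use (4.1). This bounds the left side of (4.4) by $C(A)e^{w(y,t)}$. Choose $A_1\ge C(A)$, and then $\varepsilon$. By continuity, (4.4) holds at all times $t\le1$ at which the flow exists.

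Finally, suppose $t|\mathrm{Rm}|$ first reaches $1$ at $(y,t)$. Shi's estimate gives $|\mathrm{Rm}|\ge1/2t$ on $B_t(y,c\sqrt t)$, and this ball has volume at least $ce^{w(y,t)}t^2$. That contradicts (4.4) for small $\varepsilon$. So (a) holds and the flow exists on $[0,1]$. Parts (b) and (c) follow. ∎

We next make a time slice tame by a conformal change. Let $g=G_k(1)$, and write $\mathcal N(x,s)=\mathcal N(x,1,s)$. For $\sigma\le\frac14$ and $\varepsilon_1>0$, define
$$r(x)=\sup\Big\{s\le\sigma:\ \int_{B(x,s)}|\mathrm{Rm}|^2\le\varepsilon_1\inf_{B(x,s)}e^{\mathcal N(\cdot,s)}\Big\}.$$
The defining condition passes to sub-balls, so $r$ is positive and 1-Lipschitz.

If $r(x)<\sigma$, then (F1) and (F2) give $\operatorname{Vol}B(x,2\sigma)\le C\varepsilon_1^{-1}\sigma^4\int_{B(x,\sigma)}|\mathrm{Rm}|^2$. A maximal disjoint family of such balls $B(x,\sigma)$ yields
$$\operatorname{Vol}\{r<\sigma\}\le C\varepsilon_1^{-1}\Lambda\sigma^4.\tag{4.5}$$

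**Lemma 4.2.** *There is a universal $A$ such that for every $\varepsilon>0$ there are $\varepsilon_1>0$ and $L\ge8$, depending only on $\varepsilon$, with the following property. There is a metric $h\ge(L/\sigma)^2g$, with equality on $\{r\ge\sigma/2\}$, such that $h$ and $w(x)=\mathcal N(x,r(x)/L)$ are $(A,\varepsilon)$-tame.*

*Proof.* Take $\varepsilon_1$ small enough that Lemma 2.2(a) applies on $B(x,s)$ whenever $s\le r(x)$. Let $b=\log(\sigma/r)$. For constants $0<\kappa\ll\delta\le\frac1{20}$, solve on $M$
$$\Delta u=(\kappa r)^{-2}(u-b).$$

We claim that $|u-b|\le4\delta$. Suppose $m=\max(u-b)>2\delta$ is attained at $x$, and put $s=\delta r(x)$. On $B(x,s)$ we have $|b-b(x)|\le2\delta$. So $\tilde u=(u-b(x)-2\delta)_+$ satisfies $\tilde u\le m$ and $\Delta\tilde u\ge c(\kappa r(x))^{-2}\tilde u$ there. Moser's mean value inequality, Caccioppoli's inequality and (F2) give
$$(m-2\delta)^2=\tilde u(x)^2\le Ce^{-\mathcal N(x,s)}s^{-4}\int_{B(x,s/2)}\tilde u^2\le C(\kappa/\delta)^2m^2.$$
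For $\kappa/\delta$ small this gives $m\le4\delta$. The minimum is treated in the same way.

Approximating in $C^2$, we may assume that $u$ is smooth, with $|u-b|\le5\delta$ and $|\Delta u|\le(\kappa r)^{-2}$. Fix a smooth nondecreasing $F$ with $F=0$ on $(-\infty,1]$ and $F(u)=u$ for $u\ge2$. Set
$$h=(L/\sigma)^2e^{2F(u)}g.$$
On $\{r\ge\sigma/2\}$ we have $u<1$, so $h=(L/\sigma)^2g$ there. Everywhere, $h$ is universally equivalent to $(L/r)^2g$. Hence, for large $L$,
$$B_h(x,1)\subset B_g(x,s),\qquad s=C_1r(x)/L\le r(x)/8,$$
with $C_1$ universal. By (F1), (F2) and Lemma 2.2(a), all tameness conditions except the curvature bound hold with a universal $A$.

For $L\ge L(\delta,\kappa)$ we have $\operatorname{osc}u+s^2|\Delta u|\le C\delta$ on $B(x,4s)$. Caccioppoli's inequality gives $\int_{B(x,2s)}|\nabla u|^2\le C\delta^2s^2e^{w(x)}$. Let $\zeta$ be a Lipschitz cutoff between $B(x,s)$ and $B(x,2s)$. Bochner's formula gives
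$$\int\zeta^2|\nabla^2u|^2\le C\delta^2e^{w(x)}+C\int|\mathrm{Rm}|\,\zeta^2|\nabla u|^2.$$
Apply Hölder's inequality and the Sobolev inequality to $\zeta|\nabla u|$. This absorbs the last term when $\varepsilon_1$ is small, and gives
$$\int_{B(x,s)}\big(|\nabla^2u|^2+|\nabla u|^4\big)\le C\delta^2e^{w(x)}.$$
Since $|\mathrm{Rm}_h|^2dV_h\le C(|\mathrm{Rm}_g|^2+|\nabla^2u|^2+|\nabla u|^4)\,dV_g$, the curvature integral over $B_h(x,1)$ is at most $C(\varepsilon_1+\delta^2)e^{w(x)}$. Choose $\varepsilon_1$ and $\delta$, then $\kappa$, then $L$. ∎

## 5. The thin part carries no volume

**Proposition 5.1.** *At the good time $t=1$,*
$$\lim_{Y\to\infty}\limsup_k\operatorname{Vol}\{\mathcal N\le-Y\}=0.$$

*Proof.* Otherwise, along a subsequence, there are $\beta>0$ and $Y_k\to\infty$ with $\operatorname{Vol}\{\mathcal N\le-Y_k\}\ge\beta$. Decreasing $Y_k$ by at most half, we may assume by the pigeonhole principle that
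$$\operatorname{Vol}\{-Y_k<\mathcal N<1-Y_k\}\to0.\tag{5.1}$$

Fix a small $\sigma$. Apply Lemma 4.2 with the universal $\varepsilon(A)$ of Lemma 4.1. Put
$$a=\frac{\sigma^2}{2L^2},\qquad P=\{\mathcal N\le-Y_k\}\cap\{r=\sigma\}.$$
From now on geometric quantities refer to $h$ and its Ricci flow. **The constants $C$ are independent of $\sigma$ and $k$**, and $k$ is large depending on $\sigma$.

**Initial estimates.** Near $P$ we have $h=g/2a$. By (4.5),
$$\frac\beta{4a^2}-C\le\operatorname{Vol}P\le\frac C{a^2}.$$
The collar $Q=\{0<d(\cdot,P)<1\}$ lies within $g$-distance $\sigma/L$ of $P$, so $h=g/2a$ on $Q$. By (F1), $Q$ lies in the union of $\{r<\sigma\}$ and the set in (5.1). Hence $\operatorname{Vol}Q\le C$, and $\int_{P\cup Q}|\mathrm{Rm}|^2\le\Lambda$.

Let $\psi$ solve the heat equation along $h(t)$, with $\psi(0)=2D\,d(\cdot,P)$. At time $0$,
$$\int_{M\setminus P}(1+|\mathrm{Rm}|^2)e^{-\psi/2}\le C.\tag{5.2}$$
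The contribution of $Q$ has just been bounded. For the rest, take a maximal 1-separated subset $\{z_j\}$ of $\{d(\cdot,P)=\frac12\}$. The balls $B(z_j,\frac12)$ are disjoint and lie in $Q$, so $\sum e^{w(z_j)}\le C$. Every $x$ with $d(x,P)\ge1$ satisfies $d(x,z_j)\le d(x,P)+\frac12$ for some $j$. Summing (4.1) over $j$ proves (5.2).

**Evolution.** Put $a_t=a/(1+2at)$ and $E_t=\mathrm{Ric}_{h(t)}+a_th(t)$. With $\Delta_L$ the Lichnerowicz Laplacian, $(\partial_t-\Delta_L)E_t=-2a_tE_t$. So $|E_t|$ is a subsolution.

Apply Lemma 4.1(b) to $|\mathrm{Rm}|$, $|E_t|$, $\psi$ and $1$. By the initial estimates,
$$\sup_t\int\big(|\mathrm{Rm}|^2+|E_t|^2+\psi^2+a^2\big)e^{-\psi}+\int_0^1\!\!\int\big(|\nabla|E_t||^2+|\nabla\psi|^2\big)e^{-\psi}\le C.\tag{5.3}$$

On $P$ we have $E_0=E$, so
$$\int_P|E_0|\,dV_h=(2a)^{-1}\int_P|E|_g\,dV_g\to0.$$
With (5.2), this gives $\int|E_0|e^{-\psi}\le C$. Integration by parts gives
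$$\frac d{dt}\int|E_t|e^{-\psi}\le\int\big(2|\nabla|E_t||\,|\nabla\psi|+C|\mathrm{Rm}||E_t|\big)e^{-\psi},$$
$$\frac d{dt}\int e^{-\psi}=-\int(|\nabla\psi|^2+R)e^{-\psi}.$$
By (5.3) and Cauchy–Schwarz, at time $1$ we have
$$\int|E_1|e^{-\psi}\le C,\qquad\int e^{-\psi}\ge\frac\beta{4a^2}-\frac Ca.\tag{5.4}$$

**Conclusion.** Work with $h(1)$. Let $\eta=\xi(\psi)$, where $\xi:\mathbb R\to[0,1]$ is a fixed smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Since $(1-\psi^2)e^{-\psi}\le\eta\le e^{2-\psi}$, (5.3) and (5.4) give
$$\int\eta\ge\frac\beta{4a^2}-\frac Ca,\qquad\int\eta|E_1|\le C.$$

We check the hypotheses of Lemma 3.1.

* Lemma 4.1(a), the bound $|\nabla\psi|\le2D$ and parabolic regularity give universal bounds for all derivatives of $\mathrm{Rm}$ and $\eta$.
* The unit neighbourhood of $\operatorname{supp}\eta$ has volume at most $Ca^{-2}$, by (5.3).
* If $y\in\operatorname{supp}\eta$, then by (F5) its centre $z$ lies within distance $C$ of $P$. By (F1), $w(z)\le-Y_k+C\log(L/\sigma)$. So $\operatorname{Vol}B(y,1)\to0$ uniformly, by Lemma 4.1(c).

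The $\frac1{4D}$-neighbourhood of $\operatorname{supp}\nabla\eta$ lies in $\{\frac12\le\psi\le3\}$, which has volume at most $C$ by (5.3). By Bishop–Gromov, the unit neighbourhood also has volume at most $C$. Lemma 3.1, applied with the constant $a_1$, now gives
$$\frac a{1+2a}\Big(\frac\beta{4a^2}-\frac Ca\Big)\le C.$$
Thus $\beta\le Ca$. Letting $\sigma\to0$ is a contradiction. ∎

## 6. Proof of Theorem A

Put $\hat g_k(t)=G_k(t)/t$, so that $\partial_t\hat g_k=-2E/t$ and $\operatorname{Vol}\hat g_k(t)\to v$. By Lemma 2.1 and (F6), $E$ and its derivatives tend to zero uniformly on $\{\varrho\ge\delta,\ t\in I\}$, for each $\delta>0$. Integrating in time gives:

**(S)** On the set of points with $\varrho\ge\delta$ throughout an interval $J$, where $1\in J\subset I$, the difference $\hat g_k(t)-\hat g_k(1)$ tends to zero with all spatial derivatives, uniformly for $t\in J$.

### Step 1. The limit at time 1

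By Proposition 5.1 and (2.4), $\lim_{\delta\to0}\limsup_k\operatorname{Vol}\{\varrho<\delta\}=0$ at time $1$. By scaling, the same holds along any good times in $I$. Every sequence of times is within $o(1)$ of good times. So (F6) and the convergence of the total volume give
$$\lim_{\delta\to0}\limsup_k\sup_{t\in I}\operatorname{Vol}_{\hat g_k(t)}\{\varrho(\cdot,t)<\delta\}=0.\tag{6.1}$$

At time $1$, Lemma 2.2(b) bounds the number of 1-separated points in $\{\mathcal N\ge-Y\}$. Pass to a diagonal subsequence. We obtain at most countably many mutually diverging sequences of base points, each with bounded entropy, such that every set $\{\mathcal N\ge-Y\}$ stays within bounded distance of finitely many of them.

By (F1), (F2) and Lemma 2.2(b), the pointed Gromov–Hausdorff limits exist. By Lemma 2.2(c), the limit of $\varrho$ vanishes only on a locally finite set. On the complement $N^\circ$ of this set, convergence is smooth, through embeddings $\phi_k$. The limit metric $\hat g$ satisfies $\mathrm{Ric}=-\hat g/2$, and $\operatorname{Vol}N^\circ=v$ by (6.1).

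Near each omitted point, the limit has finite $\int|\mathrm{Rm}|^2$, two-sided Euclidean volume bounds, and a Sobolev inequality from (F4). Under these hypotheses, the removable singularity theorem for Einstein metrics ([An], [BKN, §5]) says that a punctured neighbourhood is a finite union of punctured smooth orbifold balls $B^4/\Gamma$, with $\Gamma$ acting freely on $S^3$.

So the intrinsic completion $N$ of $N^\circ$ is an Einstein orbifold. For now it may have infinitely many components, and $\Sigma=N\setminus N^\circ$ may contain manifold points.

### Step 2. Most points stay regular

Fix $I$ with $1$ in its interior, and a component $N_1$ of $N$. Call an interval $J$ with $1\in J\subset I$ *admissible* if, for each compact $\Omega\subset N_1\cap N^\circ$,
$$\lim_{\delta\to0}\limsup_k\operatorname{Vol}\{x\in\Omega:\inf_J\varrho(\phi_k(x),\cdot)<\delta\}=0.$$
The interval $\{1\}$ is admissible. We show that $I$ is.

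For a nondegenerate $J$, choose at most $C\delta^{-2}$ good times $s_i\in J$ that are $c\delta^2$-dense in $J$. With $\xi$ as in §5, put
$$\chi_k(x)=\min_i\min\big\{1-\xi(\varrho(x,s_i)/\delta),\ \xi(-\mathcal N(x,s_i)/Y)\big\}.$$
On $\operatorname{supp}\chi_k$ we have $\varrho\ge c\delta$ throughout $J$, by (F6), so (S) applies there. Almost everywhere, the gradient of a minimum is the gradient of one of its entries. Hence (F1) and (2.4) give
$$\limsup_k\int|\nabla\chi_k|\le\frac CY+C(Y)\,\delta^{-2}\delta^{-1}\delta^4=\frac CY+C(Y)\delta.\tag{6.2}$$
Below, limits involving $\chi_k$ are taken in the order $k\to\infty$, $\delta\to0$, $Y\to\infty$.

By (6.1), choose $\delta_0$ so that $\{\varrho<\delta_0\}$ has volume less than $\operatorname{Vol}(N_1)/8$ at every time in $I$, for large $k$. Let $J$ be admissible, and let $J'$ be its $c\delta_0^2$-neighbourhood in $I$. Let $\Omega\subset N_1\cap N^\circ$ be a large connected compact smooth domain.

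Apply (F6) at both endpoints of $J$, and use (S) to compare volumes. We find $\delta_1>0$ such that a subset of $\Omega$ of volume at least $\operatorname{Vol}(N_1)/4$ has $\varrho\ge\delta_1$ throughout $J'$. On this subset the entropy is bounded below, by (F1) and (F2). So the cutoff $\chi_k$ for $J'$ equals $1$ there when $Y$ is large and $\delta$ is small. The Poincaré inequality on $\Omega$ and (6.2) give
$$\|1-\chi_k\circ\phi_k\|_{W^{1,1}(\Omega)}\to0.\tag{6.3}$$
Thus $J'$ is admissible. After finitely many steps $I$ is admissible, and (6.3) holds for $J=I$. This applies to every component.

### Step 3. Convergence of heat kernels and entropy

Let $f\in C_c^\infty(N^\circ)$ and $t'\in I$. Let $u_k$ solve the heat equation on $G_k$ with $u_k(t')=f\circ\phi_k^{-1}$, extended by zero. Test the equation with $\chi_k\zeta$, where $\zeta$ is smooth with compact support in $N^\circ\times I$. By (F5) and (6.3), the terms containing $\nabla\chi_k$ vanish in the limit.

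By (S), every weak limit of $u_k\circ\phi_k$ therefore solves the heat equation of $t\hat g$ on $N^\circ$, with initial value $f$. Points have zero capacity, and $N$ is complete of finite volume. So this limit is the unique bounded solution $u$ on $N$.

Suppose $x_k\to x\in N^\circ$, with $\varrho(x_k,\cdot)\ge\delta$ throughout $I$. By interior estimates, $u_k(x_k,t)\to u(x,t)$. Thus the kernels $K(x_k,t;\cdot,t')$ converge weakly to the kernel of $N$.

These kernels are uniformly bounded, by (F2). By interior estimates they are equicontinuous on the set of points with $\varrho\ge\delta'$ throughout $I$. By Step 2, such points in $\phi_k(\Omega)$ exhaust the volume as $\delta'\to0$ and $\Omega$ increases to $N^\circ$. So the kernels converge boundedly in measure, and
$$\mathcal N(x_k,t,s)\to\mathcal N_N(x,t,s)\qquad\text{whenever }t,\ t-s^2\in I.\tag{6.4}$$

### Step 4. Smooth convergence at all times

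Let $\Omega$ be a compact set of manifold points of $N$, and let $I_0$ be a compact interval in the interior of $I$ that contains $1$. By small-time heat kernel asymptotics, there is $s>0$ with $\mathcal N_N(\cdot,\cdot,s)>-\varepsilon_*/2$ near $\Omega\times I_0$.

By Step 2, every ball in $N^\circ$ contains points $x_k$ as in Step 3. For those near $\Omega$, apply (6.4) and (F3) at finitely many times, and then (F6). This gives $\varrho(x_k,\cdot)\ge cs$ on $I_0$ for large $k$, with $c$ universal. By (S) and the Lipschitz property of $\varrho$, such a bound holds on balls of radius $c's$ about these points.

Since $\lim_k\varrho(\cdot,1)$ tends to zero at $\Sigma$, no manifold point belongs to $\Sigma$. Thus $N^\circ=N_{\rm reg}$. By (S), $\phi_k^*\hat g_k(t)\to\hat g$ in $C^\infty_{\rm loc}(N_{\rm reg})$, locally uniformly in $t\in(0,\infty)$.

### Step 5. Gromov–Hausdorff convergence

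Take times converging to some $t>0$. By the two-sided volume bounds, there is a subsequential pointed limit $X$ based at a regular point of $N_j$. Along a subsequence, the distances also converge to a pseudometric $d_\infty\le d_N$ on $N$, which may take the value $\infty$. Near each regular point it agrees with $d_N$. Balls have definite volume by Lemma 2.2(b), and no volume is lost. So the points of $N$ at finite $d_\infty$-distance from the base point are dense in $X$.

Let $p\in N$, and let $U$ be a precompact neighbourhood of $p$. Choose $f$ and $t'<t$ in Step 3 so that $u(p,t)>\frac34$ and $u(\cdot,t)<\frac14$ outside $U$. The gradient bound in (F5) gives $d_\infty(p,N\setminus U)>0$.

Hence $d_\infty$ separates points, and $N_j\to X$ is an open embedding. It preserves lengths, since the singular points are isolated. As $N_j$ is complete and $X$ is a length space, $X=N_j$. In particular, distinct components diverge from one another.

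### Step 6. Finiteness

Let $p$ be a singular point, with group $\Gamma\ne1$. The image of a small sphere about $p$ bounds a connected domain $B_p\subset M$, with boundary $S^3/\Gamma$. For any finite set of singular points, these domains are disjoint when $k$ is large.

Their boundaries are rational homology spheres, so $\sum b_1(B_p)\le b_1(M)$. If $b_1(B_p)=0$, then $b_3(B_p)=0$ by duality, so $\chi(B_p)\ge1$. In that case Gauss–Bonnet with boundary gives, at time $1$,
$$\int_{B_p}|\mathrm{Rm}|^2\ge8\pi^2\Big(1-\frac1{|\Gamma|}\Big)-o(1)\ge3\pi^2.$$
So there are at most $b_1(M)+\Lambda/3\pi^2$ singular points.

A closed smooth component is all of $N$. Consider a smooth noncompact component. If its integral $\int|\mathrm{Rm}|^2$ is below a universal constant, then its curvature is bounded, by the $\varepsilon$-regularity theorem for Einstein 4-manifolds [CT, Theorem 0.8]. A complete manifold of bounded curvature and finite volume has integer Gauss–Bonnet integral [CG]. Here that integral is $\frac1{8\pi^2}\int|\mathrm{Rm}|^2>0$, so it is at least $1$.

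Every smooth noncompact component therefore carries a definite amount of $\int|\mathrm{Rm}|^2$. Since the total is at most $\Lambda$, there are finitely many components.

Returning to the normalized flow, with $g_\infty=(V/v)^{1/2}\hat g$, proves Theorem A. ∎

## 7. Proofs of Theorems B and C

A monopole class with $\mathfrak c^2>0$ forces $\bar\lambda\le-\sqrt{32\pi^2\mathfrak c^2}$ for every metric [FZ]. So Theorem A applies, and $v\ge8\pi^2\mathfrak c^2$. The condition on $\bar\lambda$ in Theorem B says that $v=8\pi^2\mathfrak c^2$.

**Proof of Theorem B.** Solve the Seiberg–Witten equations for $G_k(1)$, obtaining spinors $\Phi_k$ and curvatures $F_k$. Since $R\ge-2$, the Weitzenböck formula and the maximum principle give
$$|\Phi_k|^2\le2,\qquad4\int|\nabla\Phi_k|^2\le\int|\Phi_k|^2(2-|\Phi_k|^2).$$
On the other hand,
$$\int|\Phi_k|^4=8\int|F_k^+|^2\ge32\pi^2\mathfrak c^2=4v,$$
and the volume tends to $v$. Therefore $\int(2-|\Phi_k|^2)\to0$ and $\int|\nabla\Phi_k|^2\to0$.

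Since $|\nabla F_k^+|\le C|\Phi_k||\nabla\Phi_k|$, a subsequence of $iF_k^+$ converges in $L^2_{\rm loc}(N_{\rm reg})$ to a parallel self-dual 2-form. Its squared norm is $\frac12$ on every component. In an orbifold chart, the lifted form is parallel and $\Gamma$-invariant on the punctured ball, so it extends over the origin. A constant multiple of this form is a Kähler form on $N$. ∎

**Proof of Theorem C.** The $L^p$ bound implies $(*)$. By Lemma 2.1 we may assume that $\int|E|^2\to0$ at time $1$. Then (2.1) gives
$$\frac{\mathfrak c^2}3=2\chi-3\tau\ge\frac v{24\pi^2}.$$
Hence $v=8\pi^2\mathfrak c^2=24\pi^2\chi$, and Theorem B applies.

On the Kähler limit $(N,\hat g)$ we have $|W^+|^2=R^2/24=\frac16$. So
$$8\pi^2\chi=\lim_k\int_M|\mathrm{Rm}|^2\ge\int_N|\mathrm{Rm}|^2=\frac v3+\int_N|W^-|^2=8\pi^2\chi+\int_N|W^-|^2.$$
Thus $W^-=0$, and a negative Kähler–Einstein surface with $W^-=0$ is complex hyperbolic. By Lemma 2.2(c), a positive amount of $\int|\mathrm{Rm}|^2$ concentrates at each point of $\Sigma$. That would make the inequality strict, so $\Sigma=\emptyset$.

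It remains to prove uniqueness. By Wang's theorem [W], there are only finitely many complete complex hyperbolic surfaces of given scalar curvature and bounded volume. So only finitely many $N$ can occur.

Consider the path
$$\theta\mapsto\big(M,\ \min(d_{g(\theta)},1),\ V^{-1}dV_{g(\theta)}\big)$$
of metric measure spaces. It is continuous in the Gromov–Prokhorov topology. Convergence with full volume implies convergence in this topology to the corresponding space for $N$, and that space determines $N$ up to isometry. The path is therefore precompact, and its limit set is connected and finite. So it is a single point. ∎
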